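\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Gm}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ve}{\varepsilon}
\newcommand{\ove}{\overline{\varepsilon}}
\newcommand{\hu}{\hat{u}}
\newcommand{\hT}{\hat{T}}
\newcommand{\hS}{\hat{S}}
\newcommand{\hs}{\hat{\sigma}}
\newcommand{\vu}{\check{u}}
\newcommand{\vT}{\check{T}}
\newcommand{\vs}{\check{\sigma}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\AC}{{\rm AC}}
\DeclareMathOperator{\dv}{div}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\eop}{\hfill$\Box$\par\medskip}
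\allowdisplaybreaks[2]

\title{A short proof of the second order kinetic relation for the
Allen-Cahn model of phase interfaces in solids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the Allen-Cahn equation coupled to linear elasticity, Alber obtained
an expansion of second order for the speed of a diffuse interface, with
an error bound that is uniform in the interface energy. We give a short
proof of this result and of the underlying theorem on asymptotic
solutions. We define the order parameter in the whole body at once and
solve the elasticity equations for it exactly. No expansions have to be
matched, and the error in the speed is the residue of the Allen-Cahn
equation divided by the slope of the order parameter. The proof also
removes the logarithmic factors, replaces the $L^2$--norm by the maximum
norm, and needs less regularity.
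\end{abstract}

\begin{center}
\parbox{.87\textwidth}{{\em Key words:} Allen-Cahn equation, linear
elasticity, kinetic relation, two-scale expansion, uniform error
estimate}
\end{center}

\section{Introduction}\label{S1}

In this paper we give a new proof of the kinetic relation which Alber
\cite{Alber} derived for the Allen-Cahn model of phase transformations
in elastic solids. The solid occupies a bounded open set
$\Om\subset\R^3$ with smooth boundary. Its displacement $u$, stress $T$
and order parameter $S$ are governed by
\begin{align}
-\dv T&={\sf b},\qquad T=D\big(\ve(\na u)-\ove S\big),\qquad
u|_{\pa\Om}={\sf U},\label{elast}\\
\pa_tS&=-\frac{c}{(\mu\la)^{1/2}}\Big(-\ove:T+\frac{1}{\mu^{1/2}}\psi'(S)
-\mu^{1/2}\la\,\Delta S\Big),\label{AC}
\end{align}
together with a Neumann condition and an initial condition for $S$. Here
$\ve(M)=\frac12(M+M^T)$, $D$ is a constant, symmetric, positive definite
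map on the symmetric matrices, $\ove$ is a constant symmetric matrix,
$c>0$, and $\psi$ is a double well potential. The force ${\sf b}$ and the
boundary displacement ${\sf U}$ are given. For the parameters
$\mu\in(0,\mu_0]$ and $\la\in(0,\la_0]$ we write, as in \cite{Alber},
\[
F=\mu^{1/2},\qquad E=\la^{1/2},\qquad B=EF .
\]
The interface energy is proportional to $E$ and the interface width to
$B$.

The result of \cite{Alber} has two parts. Theorem~2.3 there provides an
asymptotic solution whose level set $\{S=\frac12\}$ moves with an
explicitly given speed
\begin{equation}\label{kin}
s=s_0+\mu^{1/2}s_1,\qquad s_1=s_{10}+\la^{1/2}s_{11}.
\end{equation}
Theorem~2.8 there concerns the exact solution which starts from the
asymptotic one at a time $\hat t$. At that time the speed $s_\AC$ of its
level set differs from $s$ by at most $C|\ln\mu|^3\mu$ in the
$L^2$--norm, with $C$ independent of $\mu$ and $\la$. We prove both
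parts, the second in the form
\[
\max|s_\AC-s|\le C\mu .
\]

In \cite{Alber}, inner and outer expansions of $u$ and $S$ are matched.
This leaves a residue in the force balance which is unbounded for
$\la\to0$, and a second asymptotic analysis is needed to control its
effect on the stress. We expand only $S$, by a formula valid in all of
$\Om$, and let $(u,T)$ be the exact solution of \eqref{elast}. The speed
estimate then follows at once from the residue estimate for \eqref{AC}.
The only information needed about elasticity is an expansion of the
scalar $\ove:T$, and one lemma on layered transformation strains yields
all its terms. The matching estimates, the third elasticity problem, the
second asymptotic analysis and the spectral and perturbation theory used
in \cite{Alber} are not needed. No result of that paper is used.

The theorems are stated in Section~\ref{S2}. We construct the order
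parameter in Section~\ref{S3} and expand its stress in Section~\ref{S4}.
Sections~\ref{S5} and~\ref{S6} complete the proofs of the two theorems.

The closest earlier work is \cite{Alber}, see also the account in
\cite{Alber2}. From \cite{Alber} we take the coefficients of the kinetic
relation, the jump relations, and the comparison of the two speeds
through the residue. Formal asymptotics for such models go back to
\cite{FG}. Expansions in a slow and a stretched variable, with
solvability conditions for the profiles, are standard since
\cite{MS,ABC}, and were applied to a model with elasticity in \cite{AS}.
A construction without matching was given for the Cahn-Hilliard equation
in \cite{CCO}. Treating the stress as a linear functional of the order
parameter is customary in microelasticity \cite{Kh}. The recursion in
Lemma~\ref{Lwave} is the progressing wave ansatz of \cite[Ch.~VI]{CH},
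whose first step is related to the corrector in \cite[Section~6]{Alber}.
Lemma~\ref{Ltan} is a simple case of the gradient bounds for laminates in
\cite{CKV,Dong}; we prove it directly.

\section{The kinetic relation}\label{S2}

\subsection{Notations}\label{S2.1}

Let $Q=[t_1,t_2]\times\overline\Om$, and let $\Gm\subset Q$ be a
$C^5$--hypersurface whose sections $\Gm(t)$ are closed regular surfaces
in $\Om$. It separates two phases $\gamma_-$ and $\gamma_+$. We set
$\hS=0$ in $\gamma_-$ and $\hS=1$ in $\gamma_+$. Let $\xi(t,x)$ be the
signed distance from $x$ to $\Gm(t)$, positive in $\gamma_+$, and let
\[
n=\na\xi,\qquad \pa_n=\na\xi\cdot\na,\qquad \cU_r=\{|\xi|<r\}.
\]
We choose $\delta>0$ such that $\cU_{2\delta}$ does not meet $\pa\Om$ and
each of its points has a unique representation $x=\eta+\xi n(t,\eta)$
with $\eta\in\Gm(t)$. Outside of $\cU_\delta$ we modify $\xi$ to a
function in $C^5(Q)$ with $\pm\xi\ge\delta$ in
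$\gamma_\pm\setminus\cU_\delta$. On $\Gm$ the normal speed is
$s=-\pa_t\xi$, and twice the mean curvature is $\kappa=-\Delta\xi$. If a
function $v$ has one-sided limits $v^{(\pm)}$ on $\Gm$, we write
$[v]=v^{(+)}-v^{(-)}$ and $\langle v\rangle=\frac12(v^{(+)}+v^{(-)})$.

\subsection{The evolution problem for the interface}\label{S2.2}

We assume that $\psi\in C^5(\R)$ is positive on $(0,1)$ and that, with
some $a>0$,
\[
\psi(1-r)=\psi(r),\qquad \psi(0)=\psi'(0)=0,\qquad \psi''(0)=a^2 .
\]
Let $S_0$ be the solution of $S_0'=\sqrt{2\psi(S_0)}$, $S_0(0)=\frac12$.
It increases from $0$ to $1$ and satisfies $S_0''=\psi'(S_0)$. We set
\[
c_1=\int_0^1\sqrt{2\psi(r)}\,dr,\qquad L=\psi''(S_0)-\pa_\zeta^2 .
\]
For each $t$ let $(\hu,\hT)$ and $(\vu,\vT)$ solve the transmission
problems
\begin{alignat}{3}
-\dv\hT&={\sf b},&\quad \hT&=D\big(\ve(\na\hu)-\ove\hS\big),&\quad
&[\hu]=[\hT]n=0,\quad\hu|_{\pa\Om}={\sf U},\label{tp1}\\
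-\dv\vT&=0,&\vT&=D\big(\ve(\na\vu)-\ove\,a^{-2}\hs\big),&
&[\vu]=[\vT]n=0,\quad\vu|_{\pa\Om}=0.\label{tp2}
\end{alignat}
Here and below
\[
\hs=\ove:\hT,\qquad\vs=\ove:\vT,\qquad u^*=[\pa_n\hu],\qquad
a^*=[\pa_n^2\hu].
\]
The coefficients in \eqref{kin} are
\begin{align}
s_0&=\frac{c}{c_1}\big(-\langle\hs\rangle+Ec_1\kappa\big),\label{s0}\\
s_{10}&=\frac{c}{c_1}\Big(-\langle\vs\rangle
+[\hs]\Big(\frac{\langle\hs\rangle}{a^2}-\int_\R S_1S_0'\,d\zeta\Big)
\notag\\
&\qquad\qquad+\frac{\langle\hs\rangle}{c_1}\int_\R S_1'S_0'\,d\zeta
+\frac12\int_\R\psi'''(S_0)S_1^2S_0'\,d\zeta\Big),\label{s10}\\
s_{11}&=-\frac{c}{c_1}\,\ove:D\ve(a^*\otimes n+\na_\Gm u^*)
\int_\R S_0(\zeta)S_0(-\zeta)\,d\zeta,\label{s11}
\end{align}
where $\zeta\mapsto S_1(t,\eta,\zeta)$ is the bounded solution of
\begin{equation}\label{S1eq}
LS_1=[\hs]S_0+\hs^{(-)}+\Big(\frac{s_0}{c}-E\kappa\Big)S_0',\qquad
S_1(t,\eta,0)=0 .
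\end{equation}
By Lemma~\ref{Lode} below, $S_1$ exists, is unique, and tends to
$\hs^{(\pm)}/a^2$ for $\zeta\to\pm\infty$. The evolution problem asks for
$\Gm=\Gm^{(\mu\la)}$ with the normal speed \eqref{kin}.

\subsection{The asymptotic solution and the speed estimate}\label{S2.3}

We make the following assumption.

\medskip\noindent
{\bf (A)} {\em We have ${\sf b}\in C^1(Q)$. For the values of $\mu$ and
$\la$ under consideration, $\Gm$ solves the evolution problem. The number
$\delta$, and bounds for $\xi$ in $C^5(Q)$, for $\hu$ in
$C^4(\overline{\gamma}_\pm)$ and for $\vu$ in
$C^3(\overline{\gamma}_\pm)$, can be chosen independently of $\mu$ and
$\la$.}

\medskip\noindent
These are the orders of differentiability in \cite[Theorem~2.3]{Alber}.
The uniformity of the bounds is used there tacitly. As in \cite{Alber},
$\mu_0$ is taken sufficiently small. All constants $C$, and all symbols
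$O(\cdot)$, are uniform in $\mu$, $\la$, $t$ and $x$. Note that
$B\le CF$.

\begin{theo}\label{T1}
Assume {\rm(A)}. Then there is a solution $(u,T,S)$ of \eqref{elast} in
$Q$ with $\Gm=\{S=\frac12\}$, for which the residue
\[
f=\pa_tS+\frac{c}{(\mu\la)^{1/2}}\Big(-\ove:T+\frac1{\mu^{1/2}}\psi'(S)
-\mu^{1/2}\la\,\Delta S\Big)
\]
and the normal derivative on $\pa\Om$ satisfy
\begin{equation}\label{res}
|f|\le C\Big(\frac{\mu}{\la}\Big)^{1/2}
\Big(\mu^{1/2}+e^{-a|\xi|/(2B)}\Big),\qquad
|\pa_{n_{\pa\Om}}S|\le C\mu^{1/2}.
\end{equation}
In $\cU_\delta$ we have, with $\zeta=\xi/B$,
\begin{equation}\label{form}
S=S_0(\zeta)+\mu^{1/2}S_1(t,\eta,\zeta)+\mu S_2(t,\eta,\zeta),
\end{equation}
where $S_2(t,\eta,0)=0$ and $|S_2|\le C(1+|\zeta|)$.
\end{theo}

This contains \cite[Theorem~2.3]{Alber}. That theorem allows a residue in
the force balance, which here is zero. It requires
$|f|\le C|\ln\mu|^2(\mu/\la)^{1/2}$ for $|\xi|\le3B|\ln\mu|/a$ and
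$|f|\le C\mu/\la^{1/2}$ elsewhere, and both bounds follow from
\eqref{res}.

\begin{theo}\label{T2}
Assume {\rm(A)} and let $\hat t\in[t_1,t_2)$. Let $(u_\AC,T_\AC,S_\AC)$
be a classical solution of \eqref{elast}, \eqref{AC} for $t\ge\hat t$,
with any boundary condition for $S_\AC$. Suppose that $S_\AC(\hat t)$ is
the value at $\hat t$ either of the function $S$ constructed for
Theorem~\ref{T1} or of the order parameter constructed in
{\rm\cite[Section~3.2]{Alber}}. Then the normal speed $s_\AC$ of the level
set $\{S_\AC=\frac12\}$ satisfies at time $\hat t$
\begin{equation}\label{speed}
\max_{\Gm(\hat t)}\big|s_\AC-s_0-\mu^{1/2}(s_{10}+\la^{1/2}s_{11})\big|
\le C\mu .
\end{equation}
\end{theo}

By (A) the area of $\Gm(\hat t)$ is bounded, so \eqref{speed} implies
\cite[Theorem~2.8]{Alber}. The two additional derivatives assumed for its
proof in \cite[Theorem~6.2]{Alber} are not needed.

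\subsection{Jump relations}\label{S2.4}

In $\cU_\delta$ define the matrix $A$ by $Ap=(D\ve(p\otimes n))n$ for
$p\in\R^3$. It is uniformly positive definite, because
$p\cdot Ap=\ve(p\otimes n):D\ve(p\otimes n)$ and
$|\ve(p\otimes n)|^2\ge\frac12|p|^2$. We set
\[
q=A^{-1}(D\ove)n,\qquad J=D\big(\ve(q\otimes n)-\ove\big).
\]
These fields are bounded in $C^4$ and constant along the normals, and
$Jn=0$.

\begin{lem}\label{Ljump}
On $\Gm$ we have $u^*=q$, $[\hT]=J$, $[\vs]=[\hs]^2/a^2$ and
\[
[\pa_n\hT]=D\ve(\na q+a^*\otimes n),\qquad[\pa_n\hT]n=-\dv J .
\]
\end{lem}
\pf From $[\hu]=0$ we get $[\na\hu]=u^*\otimes n$ and
$[\pa_n\na\hu]=\na_\Gm u^*+a^*\otimes n$. The condition $[\hT]n=0$ thus
reads $Au^*=(D\ove)n$. This gives $u^*=q$ and the formulas for $[\hT]$
and $[\pa_n\hT]$. The same argument applied to \eqref{tp2} gives
$[\vT]=a^{-2}[\hs]J$. Finally, ${\sf b}$ is continuous, so
$0=[\dv\hT]=\dv_\Gm J+[\pa_n\hT]n$, and $\dv_\Gm J=\dv J$. \eop

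\section{The asymptotic solution}\label{S3}

\subsection{Profiles}\label{S3.1}

We call a function of $\zeta\in\R$ {\em decaying} if it is
$O(e^{-\alpha|\zeta|})$ for every $\alpha<a$. A continuous function
$\Phi$ is a {\em profile} if there are constants $\Phi^\pm$ such that
\[
\Phi^\circ(\zeta)=\Phi(\zeta)-\Phi^\pm\qquad(\pm\zeta>0)
\]
is decaying. Products of profiles and primitives of decaying functions
are profiles.

Since $\sqrt{2\psi(r)}=ar+O(r^2)$ for $r\searrow0$ and $\psi$ is
symmetric, $S_0$ is a profile, $S_0-\frac12$ is odd, $|S_0''|\le CS_0'$,
and $S_0'$ lies between two positive multiples of $e^{-a|\zeta|}$. We set
\[
\cM\Phi=\int_\R\Phi S_0'\,d\zeta .
\]
Then $\cM1=1$, $\cM S_0'=c_1$, and $\cM$ vanishes on odd functions.
Because $LS_0'=0$, we also have $\cM L\Phi=0$ whenever
$\Phi,\Phi',\Phi''$ grow at most polynomially.

\begin{lem}\label{Lode}
For every profile $H$ the problem
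\[
L\Phi=H-\frac{\cM H}{c_1}S_0',\qquad\Phi(0)=0
\]
has exactly one polynomially bounded solution $\Phi=\cK H$. It is a
profile with $\Phi^\pm=H^\pm/a^2$, and $\Phi'$, $\Phi''$ are decaying.
\end{lem}
\pf Choose a smooth $\Phi_0$ with $\Phi_0(0)=0$ which equals $H^\pm/a^2$
for $\pm\zeta\ge1$. Then $\tilde H=H-c_1^{-1}(\cM H)S_0'-L\Phi_0$ is
decaying and $\cM\tilde H=0$. Hence for every $\alpha<a$
\[
I(\zeta)=\int_{-\infty}^\zeta\tilde HS_0'=-\int_\zeta^\infty\tilde HS_0'
=O(e^{-(a+\alpha)|\zeta|}).
\]
Since $L(S_0'y)=-((S_0')^2y')'/S_0'$, the function
$\Phi=\Phi_0-S_0'\int_0^\zeta I\,(S_0')^{-2}$ is a solution. The bounds
for $I$ and $S_0'$ show that $\Phi-\Phi_0$ and its derivative are
decaying, and the equation shows the same for the second derivative. Two
solutions differ by a multiple of $S_0'\int_0^\zeta(S_0')^{-2}$, which
grows exponentially. \eop

A {\em two-scale function of class $N$} is a finite sum
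$V=\sum_ig_i(t,x)\Phi_i(\zeta)$, where the profiles $\Phi_i$ do not
depend on $\mu,\la$ and the coefficients $g_i$ are bounded in $C^N(Q)$.
The operations $\cM$, $\cK$, $L$, $V'$, $V^\pm$, $V^\circ$ act on the
profiles, and $\pa_t$, $\pa_n$, $\Delta$ act on the coefficients. When
$V$ is regarded as a function on $Q$, we put $\zeta=\xi/B$.

\subsection{Construction of the order parameter}\label{S3.2}

By a reflection of higher order in $\xi$ and a cut-off we extend $\hs$
and $\vs$ from $\gamma_\pm$ to functions $\hs_\pm$ and $\vs_\pm$, which
are bounded in $C^3(Q)$ and $C^2(Q)$, respectively. We define on $Q$
\begin{gather*}
m=\tfrac12(\hs_++\hs_-),\qquad j=\hs_+-\hs_-,\qquad
\nu=\frac{\pa_t\xi}{c}-E\Delta\xi,\\
k=\pa_nj,\qquad\beta=\pa_n\Big(\nu-\frac{m}{c_1}\Big),\qquad
\tau_\pm=\vs_\pm-\frac{j\hs_\pm}{a^2}.
\end{gather*}
The functions in the first line are bounded in $C^3$, those in the second
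in $C^2$. On $\Gm$ we have $m=\langle\hs\rangle$, $j=[\hs]$ and, by
Lemma~\ref{Ljump},
\begin{equation}\label{onGm}
k=\ove:D\ve(a^*\otimes n+\na_\Gm u^*),\qquad
\tau_+=\tau_-=\langle\vs\rangle-\frac{jm}{a^2}.
\end{equation}
With $\tau=\tau_-+(\tau_+-\tau_-)S_0$ and the decaying profile
$\Theta(\zeta)=-\int_{-\infty}^\zeta rS_0'(r)\,dr$ we set
\begin{alignat*}{2}
V_1&=\cK H_1,&\qquad H_1&=m+j\big(S_0-\tfrac12\big),\\
V_2&=\cK H_2,&H_2&=\tau+jV_1+Ek\Theta-\frac{m}{c_1}V_1'
-\frac12\psi'''(S_0)V_1^2\\
&&&\qquad+2E\pa_nV_1'-E\beta\zeta S_0' .
\end{alignat*}
Then $V_1$ is of class $3$ and $V_2$ is of class $2$. Moreover
$\cM H_1=m$ and $V_1^\pm=\hs_\pm/a^2$. We define in all of $Q$
\begin{equation}\label{Sstar}
S_*(t,x)=V\big(t,x,\xi(t,x)/B\big),\qquad V=S_0+FV_1+F^2V_2 .
\end{equation}
The function $S$ of Theorem~\ref{T1} will differ from $S_*$ by a
correction of order $F^3$ which vanishes near $\Gm$.

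\begin{lem}\label{Lsolv}
On $\Gm$ we have $V_1=S_1$ and $\cM H_2=-c_1s_1/c$.
\end{lem}
\pf By \eqref{s0} we have $s_0/c-E\kappa=-m/c_1$ on $\Gm$, so $V_1$
solves \eqref{S1eq}. By \eqref{onGm} and \eqref{s10}, the four terms of
$H_2$ without a factor $E$ contribute $-c_1s_{10}/c$ to $\cM H_2$. The
term $\beta\zeta S_0'$ is odd. For the remaining two terms, partial
integration gives
\[
\cM\Theta=\cM\big(\zeta(S_0-\tfrac12)\big)
=\frac12\int_\R S_0(1-S_0)\,d\zeta .
\]
The function $W=\pa_nV_1$ satisfies
\begin{equation}\label{W}
LW=\pa_nm\Big(1-\frac{S_0'}{c_1}\Big)+k\big(S_0-\tfrac12\big),\qquad
L(\zeta W)=\zeta LW-2W'.
\end{equation}
Applying $\cM$ to the second equation and using parity, we find
$2\cM W'=\cM(\zeta LW)=k\cM\Theta$. The two terms therefore contribute
$Ek\int_\R S_0(1-S_0)\,d\zeta$. By \eqref{onGm} and \eqref{s11} this
equals $-c_1Es_{11}/c$. \eop

\section{The stress field}\label{S4}

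For $z\in L^2(\Om)$ let $v\in H^1_0(\Om,\R^3)$ be the weak solution of
$\dv D(\ve(\na v)-\ove z)=0$, and set
\[
\Sigma z=\ove:D\big(\ve(\na v)-\ove z\big).
\]
Korn's inequality gives $\|\na v\|_{L^2}\le C\|z\|_{L^2}$. We have
$\vs=\Sigma(\hs/a^2)$, and the solution of \eqref{elast} for an arbitrary
order parameter $S$ satisfies
\begin{equation}\label{lin}
\ove:T=\hs+\Sigma(S-\hS).
\end{equation}
We use two classical estimates for elliptic systems with constant
coefficients in a fixed smooth domain \cite{ADN,GM}. Let
$v\in H^1_0(\Om,\R^3)$.
\begin{itemize}
\item[(E1)] If $\dv D\ve(\na v)=\rho\in L^6(\Om)$, then
$\|\na v\|_{C^{1/2}(\overline\Om)}\le C\|v\|_{W^{2,6}}
\le C\|\rho\|_{L^6}$. In particular,
$\|\Sigma z\|_{C^{1/2}}\le C\|z\|_{W^{1,6}}$.
\item[(E2)] If $x_0\in\overline\Om$ and $\dv D\ve(\na v)=0$ at all points
of $\Om$ with $|x-x_0|<r$, then
$|\na v(x_0)|\le Cr^{-3/2}\|\na v\|_{L^2}$.
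\end{itemize}

\subsection{Layered transformation strains}\label{S4.1}

In this subsection $t$ is fixed. Let $\chi$ be a fixed smooth function of
$\xi$ which equals $1$ in $\cU_{3\delta/4}$ and vanishes outside of
$\cU_{7\delta/8}$.

\begin{lem}\label{Lwave}
Let $N\in\{2,3,4\}$, and let $g\in C^N(\overline\Om)$ vanish outside of
$\cU_{7\delta/8}$. Then there are matrix fields $G_0=gJ,\dots,G_{N-2}$,
which vanish there too and satisfy $\|G_i\|_{C^2}\le C\|g\|_{C^N}$, such
that
\[
\Big\|\Sigma\big(gh_0(\xi)\big)-\sum_{i=0}^{N-2}\ove:G_i\,h_i(\xi)
\Big\|_{C^{1/2}}\le C\|g\|_{C^N}\|h_{N-2}\|_{L^\infty}
\]
whenever $h_0\in L^\infty(-\delta,\delta)$ and $h_i$ is a primitive of
$h_{i-1}$. For $N\ge3$ we have $G_1=D\ve(\na(gq)+p_2\otimes n)$, where
the vector $p_2$ is determined by $G_1n=-\dv G_0$.
\end{lem}
\pf Let $h_{N-1}=\int_0^\xi h_{N-2}$, $p_1=gq$ and $p_N=0$. The vector
fields $p_2,\dots,p_{N-1}$ are chosen below. The displacement
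$v=\sum_{i=1}^{N-1}p_ih_i(\xi)$ vanishes near $\pa\Om$ and has the stress
\[
T_v=D\big(\ve(\na v)-\ove gh_0\big)=\sum_{i=0}^{N-1}G_ih_i,
\]
where $G_0=gJ$ and $G_i=D\ve(\na p_i+p_{i+1}\otimes n)$ for $i\ge1$.
Since $G_0n=0$, no derivative of $h_0$ appears in the distributional
divergence
\[
\dv T_v=\sum_{i=0}^{N-2}(\dv G_i+G_{i+1}n)h_i+(\dv G_{N-1})h_{N-1}.
\]
We make the brackets with $i\le N-3$ vanish by setting
\[
p_{i+2}=-A^{-1}\big(\dv G_i+(D\ve(\na p_{i+1}))n\big).
\]
Each step costs one derivative, so
$\|G_i\|_{C^{N-i}}\le C\|g\|_{C^N}$. Consequently $\dv T_v$ and the
$C^{1/2}$--norm of $G_{N-1}h_{N-1}$ are bounded by
$C\|g\|_{C^N}\|h_{N-2}\|_{L^\infty}$. Now apply (E1) to the difference
between $v$ and the exact displacement. \eop

If $g\in C^N(Q)$ and $h_{N-2}$ is continuous, then $\dv T_v$ depends
continuously on $t$, and so does the difference estimated in the lemma.

The next lemma serves only for the bound on $f$ away from $\Gm$ and for
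the second initial value in Theorem~\ref{T2}. Let $\|z\|_{\tan}$ be the
least $M$ such that $|z|\le M$ and $|z(x)-z(y)|\le M|x-y|^{1/2}$ whenever
$x,y$ lie on the same level surface of $\xi$ in $\cU_\delta$, or both lie
outside of $\cU_{\delta/4}$.

\begin{lem}\label{Ltan}
Every Lipschitz function $z$ satisfies $|\Sigma z|\le C\|z\|_{\tan}$.
\end{lem}
\pf Let $M=\|z\|_{\tan}$ and fix $x_0\in\overline\Om$. If
$x_0\notin\cU_{\delta/2}$, let $z_0$ be the constant $z(x_0)$. Otherwise
write $x_0=\eta_0+\xi_0n(\eta_0)$ and let
$z_0=\chi\,z(\eta_0+\xi n(\eta_0))$. In both cases $|\Sigma z_0|\le CM$,
in the second by Lemma~\ref{Lwave} with $N=2$. Moreover, $z_1=z-z_0$ is
Lipschitz and
\[
|z_1(x)|\le CM|x-x_0|^{1/2}.
\]
This is trivial for $|x-x_0|\ge\delta/4$. For the other $x$ it follows
from the definition of $M$, since in the second case the point
$\eta_0+\xi(x)n(\eta_0)$ has distance at most $2|x-x_0|$ from $x$.

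Take a partition of unity $(\phi_i)_{i\ge0}$ on
$\overline\Om\setminus\{x_0\}$ with $\phi_i$ supported in
$r_i<|x-x_0|<4r_i$ and $|\na\phi_i|\le C/r_i$, where
$r_i=2^{-i}\operatorname{diam}\Om$. As $z_1$ is Lipschitz and vanishes at
$x_0$, the series $\sum\phi_iz_1$ converges to $z_1$ in $W^{1,6}$. By
(E1), (E2) and the energy estimate,
\[
|\Sigma z_1(x_0)|\le\sum_i|\Sigma(\phi_iz_1)(x_0)|
\le C\sum_ir_i^{-3/2}\|\phi_iz_1\|_{L^2}\le CM\sum_ir_i^{1/2}\le CM .
\]
This proves the lemma. \eop

\subsection{Expansion of the driving force}\label{S4.2}

We need to know that our remainders are H\"older continuous away from
$\Gm$, up to a smaller error. We therefore write $R=\cO(\epsilon)$ if
there are $g_\pm\in C(Q)$ with
\begin{equation}\label{cO}
\|g_\pm(t)\|_{C^{1/2}(\overline\Om)}\le C\epsilon,\qquad
|R-g_\pm|\le C\epsilon\big(F+e^{-a|\zeta|/2}\big)\quad\text{in }
\gamma_\pm .
\end{equation}
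This implies $R=O(\epsilon)$. The following rules are immediate.
Two-scale functions of class $1$ are $\cO(1)$. A term $O(\epsilon F)$ is
$\cO(\epsilon)$. If $\Phi$ is decaying, then
$O(|\xi|^i)\,\Phi(\zeta)=\cO(B^i)$ for $i\ge0$.

\begin{lem}\label{Lstress}
The stress $T_*$ determined by $S_*$ through \eqref{elast} satisfies
\[
\ove:T_*=H_1+F(\tau+jV_1+Ek\Theta)+\cO(F^2).
\]
\end{lem}
\pf We have $S_*-\hS=F\hs/a^2+S_0^\circ+FV_1^\circ+F^2V_2$. Thus, by
\eqref{lin},
\begin{equation}\label{split}
\ove:T_*=\hs+\Sigma S_0^\circ+F(\vs+\Sigma V_1^\circ)+F^2\Sigma V_2 .
\end{equation}
Split $S_0^\circ$, $V_1^\circ$ and $V_2$ by means of $\chi$. The parts
with the factor $1-\chi$ have $C^1$--norms $O(B^2)$, $O(B^2)$ and $O(1)$,
and are covered by (E1). To the parts with the factor $\chi$ we apply
Lemma~\ref{Lwave} term by term, with $N=4$, $3$ and $2$, respectively.

In the first two cases we take the primitives from $-\infty$. Then $h_1$
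is $B$ times a profile in $\zeta$. For $S_0^\circ$ this profile is
$\theta=\int_{-\infty}^\zeta S_0^\circ$. It is decaying because
$S_0^\circ$ is odd, and so $h_2$ is $B^2$ times a profile. We obtain
\[
\Sigma S_0^\circ=j_0S_0^\circ+Bk_0\theta+\cO(B^2),\qquad
\Sigma V_1^\circ=j_0V_1^\circ+\cO(B),\qquad\Sigma V_2=\cO(1).
\]
Here $j_0=\chi\,\ove:J$, and $k_0=\ove:G_1$ with the field $G_1$ that
belongs to $g=\chi$. By Lemma~\ref{Ljump}, $a^*$ solves on $\Gm$ the
equation which determines $p_2$. Hence $j_0=j$, $\pa_nj_0=0$ and $k_0=k$
on $\Gm$, which gives
\[
j_0=j-k\xi+O(\xi^2),\qquad k_0=k+O(|\xi|).
\]
Using $\hs+jS_0^\circ=H_1$ and $\theta-\zeta S_0^\circ=\Theta$, we find
\[
\hs+\Sigma S_0^\circ=H_1+Bk\Theta+\cO(B^2).
\]
Similarly, since $\tau_+-\tau_-=O(|\xi|)$ by \eqref{onGm}, we have in
$\gamma_\pm$
\[
\vs+jV_1^\circ=\tau_\pm+jV_1=\tau-(\tau_+-\tau_-)S_0^\circ+jV_1 ,
\]
so that $\vs+\Sigma V_1^\circ=\tau+jV_1+\cO(B)$. Insertion into
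\eqref{split} proves the lemma. \eop

\section{Proof of Theorem~\ref{T1}}\label{S5}

For an order parameter $S$ with stress $T$ given by \eqref{elast} we set
\[
\cR(S)=\frac{BF}{c}f=\cP S+\psi'(S)-F\,\ove:T,\qquad
\cP=\frac{BF}{c}\pa_t-B^2\Delta .
\]
The first inequality in \eqref{res} then reads
\begin{equation}\label{goal}
|\cR(S)|\le CF^3\big(F+e^{-a|\zeta|/2}\big).
\end{equation}

\subsection{The residue of $\boldsymbol{S_*}$}\label{S5.1}

\begin{lem}\label{Lres}
We have $\cR(S_*)=\cO(F^3)$.
\end{lem}
\pf With $V$ from \eqref{Sstar}, the chain rule gives
\begin{equation}\label{chain}
\cP S_*=-|\na\xi|^2V''+F\nu V'-2B\pa_nV'+\cP V .
\end{equation}
The last term equals $F^3(\frac Ec\pa_t-E^2\Delta)V_1+O(F^4)$ and is thus
$\cO(F^3)$. Since $|\na\xi|=1$ in $\cU_\delta$, we have
$|\na\xi|^2=1+O(|\xi|^3)$. By \eqref{kin}, \eqref{s0} and
Lemma~\ref{Lsolv}, on $\Gm$
\[
\nu=-\frac sc+E\kappa=\frac{m+F\cM H_2}{c_1}.
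\]
Taylor's formula along the normals therefore yields on $Q$
\[
\nu=\frac{m+F\cM H_2}{c_1}+\beta\xi+O(F|\xi|+\xi^2).
\]
The profiles in $V'$ and $V''$ are decaying, so \eqref{chain} becomes
\begin{multline*}
\cP S_*=-V''+F\frac{m}{c_1}S_0'\\
+F^2\Big(\frac{m}{c_1}V_1'+\frac{\cM H_2}{c_1}S_0'+E\beta\zeta S_0'
-2E\pa_nV_1'\Big)+\cO(F^3).
\end{multline*}
Next we expand $\psi'(V)$ at $S_0$ with remainder $O(F^4)$. The
coefficient of $F^3$ is a two-scale function of class $2$, whence
\[
\psi'(V)-V''=F\,LV_1+F^2\Big(LV_2+\frac12\psi'''(S_0)V_1^2\Big)
+\cO(F^3).
\]
The last two equations and Lemma~\ref{Lstress} add up to
\[
\cR(S_*)=F\Big(LV_1+\frac{m}{c_1}S_0'-H_1\Big)
+F^2\Big(LV_2+\frac{\cM H_2}{c_1}S_0'-H_2\Big)+\cO(F^3).
\]
Both brackets vanish by the definition of $V_1$ and $V_2$. \eop

\subsection{End of the proof}\label{S5.2}

It remains to gain a factor $F$ away from $\Gm$. Let $g_\pm$ be the
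functions in \eqref{cO} for $R=\cR(S_*)$ and $\epsilon=F^3$. We extend
$g_\pm(t)$ to $\R^3$ by a bounded linear extension operator and mollify
in $x$ at the scale $F^2$. This changes $g_\pm$ by $O(F^4)$. Hence
\eqref{cO} still holds, and in addition $|\na g_\pm|\le CF^2$. The
functions
\[
w_\pm(t)=-\frac{c}{BF}\int_{t_1}^te^{-\frac{ca^2}{BF}(t-r)}\,
e^{\frac{cB}{F}(t-r)\Delta}g_\pm(r)\,dr
\]
are classical solutions of $(\cP+a^2)w_\pm=-g_\pm$ in
$[t_1,t_2]\times\R^3$. They are superpositions of translates of
$-g_\pm(r)$ with positive weights of total mass at most $a^{-2}$, so
\[
\|w_\pm(t)\|_{C^{1/2}}\le CF^3,\qquad|\na w_\pm|\le CF^2 .
\]
Let $\omega$ be smooth, equal to $0$ for $\zeta\le1$ and to $1$ for
$\zeta\ge2$. We define
\[
S=S_*+w,\qquad w=\omega(\zeta)w_++\omega(-\zeta)w_-,
\]
and let $(u,T)$ be the solution of \eqref{elast} for this $S$. Then
\begin{multline*}
\cR(S)=\big(\cR(S_*)+(\cP+a^2)w\big)\\
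+\big(\psi'(S_*+w)-\psi'(S_*)-a^2w\big)-F\,\Sigma w .
\end{multline*}
For $\pm\zeta>2$ the first bracket equals $\cR(S_*)-g_\pm$. For
$|\zeta|\le2$ it is $O(F^3)$, by the chain rule as in \eqref{chain}. In
both cases it satisfies the bound in \eqref{goal}. So does the second
bracket, because $w=O(F^3)$ and $\psi''=a^2+O(F+e^{-a|\zeta|/2})$ between
$S_*$ and $S_*+w$. Finally, $\omega(\pm\zeta)$ is constant on the level
surfaces of $\xi$, and $w=w_\pm$ outside of $\cU_{\delta/4}$. Thus
$\|w(t)\|_{\tan}\le CF^3$, and Lemma~\ref{Ltan} gives
$F\,\Sigma w=O(F^4)$. This proves \eqref{goal}.

On $\pa\Om$ we have $|\zeta|\ge\delta/B$, hence $V'/B=O(F)$ and
$\na S=O(F)$. This is the second inequality in \eqref{res}.

The functions $V_1$, $V_2$ vanish at $\zeta=0$ and are bounded together
with $V_1'$, $V_2'$, and $w=0$ for $|\zeta|\le1$. Therefore
$|S-S_0|\le CF\min(1,|\zeta|)$, whereas
$|S_0-\frac12|\ge C^{-1}\min(1,|\zeta|)$. For small $\mu_0$ it follows
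that $\Gm=\{S=\frac12\}$ and
\begin{equation}\label{slope}
\pa_nS=\pa_nS_*\ge\frac{1}{CB}\qquad\text{on }\Gm .
\end{equation}
By Lemma~\ref{Lsolv}, equation \eqref{form} holds with
\[
S_2=V_2(t,x,\zeta)+\frac{V_1(t,x,\zeta)-V_1(t,\eta,\zeta)}{F}
+\frac{w(t,x)}{F^2},\qquad x=\eta+B\zeta n .
\]
This function vanishes at $\zeta=0$ and is bounded by $C(1+|\zeta|)$. For
$|B\zeta|\ge\delta$ we may set $S_2=0$. \eop

\section{Proof of Theorem~\ref{T2}}\label{S6}

All functions are evaluated at the time $\hat t$. Suppose first that
$S_\AC=S$. Then $T_\AC=T$, since both stresses solve \eqref{elast}, and
so $\pa_tS-\pa_tS_\AC=f$. On $\Gm$ we have $s=-\pa_tS/\pa_nS$ and
$s_\AC=-\pa_tS_\AC/\pa_nS$. Therefore \eqref{res} and \eqref{slope} yield
\[
|s_\AC-s|=\frac{|f|}{\pa_nS}\le CB\,\frac FE=C\mu ,
\]
which is \eqref{speed}.

\paragraph{The initial value used by Alber.}
Suppose more generally that $S_\AC=S_*+z$, where $z$ is Lipschitz, is
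$C^2$ near $\Gm$, and satisfies
\begin{equation}\label{pert}
\|z\|_{\tan}\le CF^2,\qquad\text{and on }\Gm:\quad z=\pa_nz=0,\quad
B^2|\pa_n^2z|\le CF^3 .
\end{equation}
The same subtraction gives on $\Gm$
\[
s_\AC-s=\frac{c}{BF\,\pa_nS_*}
\big(\cR(S_*)-F\,\Sigma z-B^2\pa_n^2z\big).
\]
This is $O(F^2)$ by Lemmas~\ref{Lres} and~\ref{Ltan} and by
\eqref{slope}. It thus suffices to check \eqref{pert} for the order
parameter defined in \cite[Section~3.2]{Alber}. That function is
$\phi S^{\rm in}+(1-\phi)S^{\rm out}$, where the cut-off $\phi$ depends
only on $\xi$, equals $1$ for $|\zeta|\le\frac{3}{2a}|\ln\mu|$ and
vanishes for $|\zeta|\ge\frac3a|\ln\mu|$. For small $\mu_0$ its support
lies in $\cU_{\delta/4}$.

The inner part is $S^{\rm in}=S_0+FS_1+F^2S_2^{\rm in}$. In our notation,
$S_2^{\rm in}(t,\eta,\cdot)$ vanishes at $\zeta=0$, grows at most
linearly, and solves
\begin{multline*}
LS_2^{\rm in}=\tau+jS_1-\frac{m}{c_1}S_1'-\frac12\psi'''(S_0)S_1^2\\
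+E\Big(\zeta\,\pa_n\hs_-+k\int_{-\infty}^\zeta S_0\Big)
+\Big(\frac{s_1}{c}+E^2\zeta\,\pa_n\Delta\xi\Big)S_0',
\end{multline*}
with the coefficients taken on $\Gm$. The function $V_2+E\zeta\pa_nV_1$
solves the same equation. This follows from \eqref{W},
Lemma~\ref{Lsolv}, and the identities
$\Theta+\zeta S_0=\int_{-\infty}^\zeta S_0$ and $\pa_n\pa_t\xi=0$. By the
uniqueness in Lemma~\ref{Lode} the two functions agree, so
\[
S^{\rm in}=\big(S_0+F(V_1+\xi\,\pa_nV_1)+F^2V_2\big)(t,\eta,\zeta).
\]
Thus $S^{\rm in}$ arises from $S_*$ by Taylor expansion of the
coefficients along the normals. Since $V_1$ is of class $3$ and $V_2$ of
class $2$, the difference $S^{\rm in}-S_*$ and its tangential derivatives
are $O(F\xi^2+F^2|\xi|)$. On the support of $\phi$ this is
$O(F^3|\ln\mu|^2)$, hence $O(F^2)$. Because the profiles in $V_1$ and
$V_2$ vanish at $\zeta=0$, we also get $z=\pa_nz=0$ and
$B^2\pa_n^2z=-2BF^2\pa_nV_2'=O(F^3)$ on $\Gm$.

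The outer part is
\[
S^{\rm out}=\hS+F\frac{\hs}{a^2}
+F^2\Big(\frac{\vs}{a^2}-\frac{\psi'''(\hS)\hs^2}{2a^6}\Big)
+F^3\tilde S_3=V^\pm+F^3\tilde S_3\quad\text{in }\gamma_\pm .
\]
Here $\tilde S_3$ is a polynomial in $\hs$, $\vs$, $\pa_t\hs$,
$\Delta\hs$ and the stress of a Dirichlet problem in each phase, whose
force is bounded in $C^1$ and whose boundary values are bounded in $C^3$.
The Schauder estimate \cite{ADN} bounds the displacement of that problem
in $C^{2,1/2}$, so $\tilde S_3(\hat t)$ is bounded in $C^1$ on each
phase. Now $S^{\rm out}-S_*=F^3\tilde S_3-V^\circ$. Where $\phi\ne1$, the
function $V^\circ$ and its tangential derivatives are
$O(e^{-2a|\zeta|/3})=O(F^2)$, and outside of $\cU_{\delta/4}$ the same
bound holds for its full gradient. Since $\phi$ depends only on $\xi$, we
conclude that $\|z\|_{\tan}\le CF^2$. This proves \eqref{pert} and
completes the proof of Theorem~\ref{T2}. \eop

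\begin{thebibliography}{99}

\bibitem{AS} H.~Abels, S.~Schaubeck: Sharp interface limit for the
Cahn-Larch\'e system. arXiv:1403.1151 (2014).

\bibitem{ADN} S.~Agmon, A.~Douglis, L.~Nirenberg: Estimates near the
boundary for solutions of elliptic partial differential equations
satisfying general boundary conditions II. Comm. Pure Appl. Math. 17
(1964), 35--92.

\bibitem{Alber} H.-D.~Alber: Asymptotics and numerical efficiency of the
Allen-Cahn model for phase interfaces with low energy in solids.
arXiv:1505.05442 (2015). A shorter version appeared in Continuum Mech.
Thermodyn. Theorem and section numbers refer to the arXiv version.

\bibitem{Alber2} H.-D.~Alber: An alternative to the Allen-Cahn phase
field model for interfaces in solids -- numerical efficiency.
arXiv:1704.01092 (2017).

\bibitem{ABC} N.~Alikakos, P.~Bates, X.~Chen: Convergence of the
Cahn-Hilliard equation to the Hele-Shaw model. Arch. Rational Mech. Anal.
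128 (1994), 165--205.

\bibitem{CCO} E.~Carlen, M.~Carvalho, E.~Orlandi: Approximate solutions
of the Cahn-Hilliard equation via corrections to the Mullins-Sekerka
motion. Arch. Rational Mech. Anal. 178 (2005), 1--55.

\bibitem{CKV} M.~Chipot, D.~Kinderlehrer, G.~Vergara-Caffarelli:
Smoothness of linear laminates. Arch. Rational Mech. Anal. 96 (1986),
81--96.

\bibitem{CH} R.~Courant, D.~Hilbert: Methods of Mathematical Physics,
Vol.~II. Interscience, New York, 1962.

\bibitem{MS} P.~de~Mottoni, M.~Schatzman: Geometrical evolution of
developed interfaces. Trans. Amer. Math. Soc. 347 (1995), 1533--1589.

\bibitem{Dong} H.~Dong: Gradient estimates for parabolic and elliptic
systems from linear laminates. arXiv:1201.5146 (2012).

\bibitem{FG} E.~Fried, M.~Gurtin: Dynamic solid-solid transitions with
phase characterized by an order parameter. Physica D 72 (1994), 287--308.

\bibitem{GM} M.~Giaquinta, L.~Martinazzi: An Introduction to the
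Regularity Theory for Elliptic Systems, Harmonic Maps and Minimal Graphs,
2nd ed. Edizioni della Normale, Pisa, 2012.

\bibitem{Kh} A.~G.~Khachaturyan: Theory of Structural Transformations in
Solids. Wiley, New York, 1983.

\end{thebibliography}

\end{document}
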